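# Every $4k$-strong semicomplete digraph is $k$-linked

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou, Bang-Jensen and Yan proved that every $3k$-strong semicomplete digraph with minimum out-degree at least $22k$ is $k$-linked, so connectivity $22k$ alone is enough. We prove that connectivity $4k$ is enough, with no degree condition. Connectivity $3k-3$ is not. We also determine, up to a constant factor, the out-degree needed at lower connectivity. For $1\le s\le k$, every $(2k+s)$-strong semicomplete digraph with minimum out-degree at least $4k^2/s+40k$ is $k$-linked, whereas $k^2/(4s)$ does not suffice when $s\le k-3$. At connectivity $3k$, minimum out-degree $20k$ or minimum semi-degree $7k$ suffices. The main tool for the bound $4k$ is a partially rainbow form of Menger's theorem, valid in all digraphs.

**Keywords:** Connectivity; Linkage; Semicomplete digraph; Tournament

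**AMS subject classifications.** 05C20, 05C38, 05C40

## 1 Introduction

Menger's theorem joins two sets of vertices by disjoint paths, but gives no control over how their ends are paired. The linkage problem asks how much connectivity provides this control. A digraph is **$k$-strong** if it has more than $k$ vertices and stays strongly connected whenever fewer than $k$ vertices are deleted. It is **$k$-linked** if it has at least $2k$ vertices and, for all distinct $x_1,\dots,x_k,y_1,\dots,y_k$, it contains vertex-disjoint paths $P_1,\dots,P_k$ with $P_i$ going from $x_i$ to $y_i$.

No amount of connectivity forces a general digraph to be $2$-linked [11]. We consider **semicomplete** digraphs, in which any two vertices are joined by at least one arc. Those without $2$-cycles are the **tournaments**. Thomassen [10] showed that tournaments of sufficiently high connectivity are $k$-linked. The required connectivity was lowered to $O(k\log k)$ by Kühn, Lapinskas, Osthus and Patel [7], to $452k$ by Pokrovskiy [9], and to $40k-31$ by Meng, Rolek, Wang and Yu [8].

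Later results combine connectivity with a larger bound on the minimum out-degree $\delta^+$. Bang-Jensen and Johansen [3] assumed connectivity $13k-6$ and $\delta^+\ge 28k-13$. Chen, Hou, Yu and Zhou [4] assumed connectivity $\lceil 12.5k-6\rceil$ and $\delta^+\ge 21k-14$. Our starting point is the following theorem of Zhou, Bang-Jensen and Yan.

**Theorem 1.1** [12]. *Every $3k$-strong semicomplete digraph $D$ with $\delta^+(D)\ge 22k$ is $k$-linked.*

To our knowledge, the best bounds in terms of connectivity alone were therefore $21k-14$ for tournaments and $22k$ for semicomplete digraphs. Zhou and Gao [13] recently obtained a linear bound, with a much larger constant, for digraphs of bounded independence number. Our main result is the following.

**Theorem 1.2.** *Every $4k$-strong semicomplete digraph is $k$-linked.*

Here $4k$ cannot be replaced by $3k-3$ (Proposition 6.1).

At lower connectivity a degree condition is thus unavoidable. Girão, Popielarz and Snyder [5] proved that $(2k+1)$-strong tournaments with $\delta^+\ge Ck^{31}$ are $k$-linked, and $2k+1$ cannot be lowered [14]. Zhou and Yan [15] reduced the degree bound to $7k^2+36k$, for all semicomplete digraphs, and showed that it must be quadratic. Our second result covers the whole range between their theorem and Theorem 1.1, and improves both.

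**Theorem 1.3.** *Let $1\le s\le k$. Every $(2k+s)$-strong semicomplete digraph $D$ with $\delta^+(D)\ge 4k^2/s+40k$ is $k$-linked. If $s=k$, then $\delta^+(D)\ge 20k$ suffices.*

In particular, for each fixed $\varepsilon>0$, a linear out-degree suffices at connectivity $(2+\varepsilon)k$. The order $k^2/s$ is best possible for all $s\le k-3$ (Proposition 6.2).

A bound on the in-degrees as well allows a smaller constant. Let $\delta^0(D)$ denote the **minimum semi-degree**, the least of all in-degrees and out-degrees in $D$.

**Theorem 1.4.** *Every $3k$-strong semicomplete digraph $D$ with $\delta^0(D)\ge 7k$ is $k$-linked.*

A **semicomplete composition** $T[S_1,\dots,S_h]$ arises from a semicomplete digraph $T$ on $\{1,\dots,h\}$ and disjoint digraphs $S_1,\dots,S_h$, its **parts**, by adding all arcs from $S_i$ to $S_j$ for each arc $ij$ of $T$. It is **extended semicomplete** if the parts have no arcs. A digraph is **quasi-transitive** if the ends of every path of length two are adjacent.

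**Corollary 1.5.** *Let $D$ be a $4k$-strong semicomplete composition with at least $4k$ vertices outside each part. Then $D$ is $k$-linked. In particular, all $4k$-strong extended semicomplete digraphs and all $4k$-strong quasi-transitive digraphs are $k$-linked.*

Section 2 contains the notation and lemmas. Theorems 1.2 and 1.3 are proved in Sections 3 and 4, and Theorem 1.4 and Corollary 1.5 in Section 5. Section 6 gives the lower bounds and states what remains open.

## 2 Terminology and Preliminaries

### 2.1 Notation

Digraphs are finite and have no loops or parallel arcs. Paths are directed and may consist of a single vertex. "Disjoint" means vertex-disjoint. We write $[n]=\{1,\dots,n\}$, and $u\to v$ (or $u$ **dominates** $v$) if $uv$ is an arc. Out- and in-neighbourhoods are denoted by $N^+$ and $N^-$, in-degree by $d^-$, and the subdigraph induced by $A$ by $D\langle A\rangle$.

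For vertex sets $A$ and $Z$, not necessarily disjoint, an **$(A,Z)$-system** is a family of $|Z|$ disjoint paths from $A$ to $Z$. Each vertex of $Z$ is then the last vertex of one of the paths. By Menger's theorem, the maximum number of disjoint paths from $A$ to $Z$ equals the minimum size of a vertex set meeting all such paths. In particular, an $m$-strong digraph has an $(A,Z)$-system whenever $|Z|\le\min\{m,|A|\}$.

Throughout, $X=\{x_1,\dots,x_k\}$ and $Y=\{y_1,\dots,y_k\}$ are disjoint sets of vertices of $D$, called **terminals**, and $H=D-(X\cup Y)$. A **linkage** is a family of disjoint paths from $x_i$ to $y_i$, one for each $i\in[k]$.

A **one-way pair** is a pair $(L,R)$ of disjoint nonempty vertex sets with no arc from $L$ to $R$. We use two simple facts about semicomplete digraphs.

**(F1)** For every integer $c\ge1$, fewer than $2c$ vertices have in-degree less than $c$, and likewise for out-degree. Indeed, any $m$ vertices span at least $\binom m2$ arcs.

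**(F2)** Let $(L,R)$ be a one-way pair. If there are $2k$ disjoint paths, one from each $x_i$ to $R$ and one from $L$ to each $y_i$, then there is a linkage. Indeed, every vertex of $R$ dominates every vertex of $L$.

### 2.2 Key Definitions and Lemmas

Our first lemma holds in every digraph. Its proof adapts the method of contraction and cyclic reassignment that Hajiaghayi, JafariRaviz, Kaviani and Mohammadkhani [6] developed for the Győri–Lovász theorem. Here the reassignment is confined to a prescribed subset $Z_0$ of the ends, while paths to the other ends are maintained.

**Lemma 2.1.** *Let $G$ be a digraph and let $Z_0\subseteq Z\subseteq V(G)$ with $|Z_0|=d\ge1$. Suppose that $G$ has an $(A_i,Z)$-system for each of the sets $A_1,\dots,A_d$. Then $G$ has an $(A_1\cup\dots\cup A_d,Z)$-system whose paths ending in $Z_0$ can be numbered $P_1,\dots,P_d$ so that $P_i$ starts in $A_i$.*

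**Proof.** For $A\subseteq V(G)$ and $K\subseteq V(G)\setminus Z$, define the *boundary* $\partial_AK=(A\cup N^+(K))\setminus K$. Call $K$ an *$A$-cell* if there is an $(A,\partial_AK)$-system. Each path of such a system lies in $K$ apart from its last vertex. The empty set is an $A$-cell with boundary $A$.

Under the hypothesis, $V(G)\setminus Z$ is an $A_i$-cell with boundary $Z$ for every $i$. It therefore suffices to prove the following statement, in which $d=0$ is allowed.

> $(*)$ Let $A\supseteq A_1\cup\dots\cup A_d$, and suppose that there is an $(A,Z)$-system. Suppose also that there are an enumeration $z_1,\dots,z_d$ of $Z_0$ and $A_i$-cells $K_i$ with $z_i\in C_i:=\partial_{A_i}K_i$. Then there is an $(A,Z)$-system whose paths ending in $Z_0$ can be numbered $P_1,\dots,P_d$ so that $P_i$ starts in $A_i$.

We use induction on $|V(G)|$. The case $d=0$ is trivial. Choose the enumeration and the cells to minimize $\sum_i|K_i|$.

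If $z_i\in A_i$ for some $i$, delete $z_i$ from $G$ and from all the sets, and discard the index $i$. The other $K_h$ remain cells. Apply induction and add the one-vertex path $z_i$. We may thus assume that $z_i\notin A_i$, and hence $K_i\neq\emptyset$, for all $i$.

*Step 1: there is an $(A,Z)$-system $\mathcal P$ in which every path ending in $Z_0$ starts in $A_1\cup\dots\cup A_d$.*

Take any $(A,Z)$-system, and do the following for $i=1,\dots,d$ in turn. Fix an $(A_i,C_i)$-system. If a current path meets $K_i\cup C_i$, then its last vertex $c$ in this set lies in $C_i$. Replace its segment up to $c$ by the path of the fixed system that ends at $c$. This gives another $(A,Z)$-system. The path ending at $z_i$ now starts in $A_i$, as does every other altered path. After $d$ rounds we obtain $\mathcal P$.

*Step 2: choosing an arc to contract.*

Write $i\rightsquigarrow j$ if some $A_i$-cell smaller than $K_i$ has $z_j$ in its boundary. This relation has no directed cycle, not even a loop, since reassigning the $z_j$ along a cycle would decrease $\sum_i|K_i|$. So there is an index $j$ such that $i\rightsquigarrow j$ holds for no $i$.

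Put $z=z_j$. The empty cell shows that $z\notin A_i$ for every $i$. Hence the path of $\mathcal P$ ending at $z$ has a last arc $pz$, and $p\notin Z$.

Form $G'$ by deleting all arcs leaving $p$ and then merging $p$ into $z$, discarding loops and duplicate arcs. Let $A'$ and $A_i'$ be the images of $A$ and $A_i$. Then $\mathcal P$ yields an $(A',Z)$-system in $G'$.

*Step 3: for each $i$, the set $K_i\setminus\{p\}$ is an $A_i'$-cell of $G'$ with $z_i$ in its boundary.*

If $p\notin K_i$, the new boundary is the image of $C_i$. An $(A_i,C_i)$-system gives the required system in $G'$, after we drop one path if both $p$ and $z$ lie in $C_i$.

Now let $p\in K_i$. Then $z\in C_i$, and the new boundary is contained in $C_i$. If $G'$ has an $(A_i',C_i)$-system, then the new boundary equals $C_i$ and we are done.

Otherwise some set of fewer than $|C_i|$ vertices meets all paths from $A_i'$ to $C_i$ in $G'$. Its preimage $\Gamma$ meets all paths from $A_i$ to $C_i\cup\{p\}$ in $G$. Since $G$ has an $(A_i,C_i)$-system, we must have $p,z\in\Gamma$ and $|\Gamma|=|C_i|$. The initial segments of that system form an $(A_i,\Gamma)$-system.

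Let $K$ be the set of vertices reachable from $A_i\setminus\Gamma$ in $G-\Gamma$. Then $K\subseteq K_i\setminus\{p\}$ and $\partial_{A_i}K=\Gamma$. So $K$ is an $A_i$-cell witnessing $i\rightsquigarrow j$, a contradiction. This completes Step 3.

Apply induction to $G'$. In the resulting system, the path ending at $z$ comes from a path of $G$ that starts in the required set and ends at $z$ or $p$. In the latter case append the arc $pz$. This proves $(*)$. $\square$

The next lemma lets us delete many vertices from a semicomplete digraph while losing only one path.

**Lemma 2.2.** *Let $G$ be semicomplete, let $U,Z\subseteq V(G)$, and let $\lambda$ be the maximum number of disjoint paths from $U$ to $Z$. Let $m\ge\max\{\lambda,1\}$, and let $A_1,\dots,A_q$ be vertex sets, each of size greater than $4m(q-1)$. Then these sets have a set $F$ of distinct representatives such that $G-F$ contains at least $\lambda-1$ disjoint paths from $U$ to $Z$.*

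**Proof.** We use induction on $q$, and may assume that $q,\lambda\ge2$. Call a vertex *critical* if its deletion decreases $\lambda$. If some $A_i$ contains a vertex that is not critical, let it represent $A_i$, delete it, and apply induction. So assume that all vertices of the sets $A_i$ are critical.

A *cut* is a map $\varphi:V(G)\to\{0,1,2\}$ such that $\varphi\le1$ on $U$, $\varphi\ge1$ on $Z$, and no arc goes from $\varphi^{-1}(0)$ to $\varphi^{-1}(2)$. Its *separator* is $\Sigma(\varphi)=\varphi^{-1}(1)$. By Menger's theorem, the smallest separators have size $\lambda$. We call the corresponding cuts *minimum*.

If $\varphi$ and $\psi$ are cuts, so are their pointwise minimum and maximum. Each vertex lies in as many of the two new separators as of the two old ones. In particular, these operations take minimum cuts to minimum cuts.

Every critical vertex lies in the separator of a minimum cut. Say that two vertices *conflict* if one such separator contains both.

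*Step 1: every nonempty set $B$ of critical vertices has a member that conflicts with at most $4(\lambda-1)$ others in $B$.*

Fix $\lambda$ disjoint paths from $U$ to $Z$. They cover $B$. On each path, a minimum cut takes the value $1$ exactly once, the value $0$ before that, and the value $2$ afterwards. So conflicting vertices lie on different paths.

Let $v_1,\dots,v_a$ and $w_1,\dots,w_b$ be the vertices of $B$ on two of the paths, in order. Suppose that $v_i$ conflicts with $w_j$, and $v_{i'}$ with $w_{j'}$, where $i'\ge i+2$ and $j'\le j-2$. The first conflict excludes the arc $w_{j-1}v_{i+1}$, and the second excludes the arc $v_{i+1}w_{j-1}$. This is impossible in a semicomplete digraph.

Hence there are at most two conflicts for each value of $i+j$, and at most $2(a+b)$ between the two paths. Summing over pairs of paths gives at most $2(\lambda-1)|B|$ conflicts in $B$, which proves Step 1.

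Now choose representatives greedily. Apply Step 1 to the union of the sets not yet represented, assign the resulting vertex to one of these sets that contains it, and remove it and all vertices conflicting with it from the sets. Each round removes at most $4m$ vertices. We therefore obtain a set $F$ of distinct representatives, no two of which conflict.

*Step 2: every cut $\varphi$ satisfies $|\Sigma(\varphi)\setminus F|\ge\lambda-1$.*

Otherwise take a counterexample with $|\Sigma(\varphi)|$ least, and put $F'=F\cap\Sigma(\varphi)$. Then $|F'|\ge2$, so $\varphi$ is not minimum, and so $|F'|\ge3$.

For $v\in F'$, choose a minimum cut $\psi_v$ with $\psi_v(v)=1$. Its separator meets $F$ only in $v$. The separators of $\min(\varphi,\psi_v)$ and $\max(\varphi,\psi_v)$ therefore have at most $2\lambda-3$ vertices outside $F$, counted with multiplicity. So one of these two cuts is also a counterexample. By the choice of $\varphi$, the other is minimum. Its separator contains $v$, and hence no other vertex of $F'$.

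A vertex $w\in F'\setminus\{v\}$ lies in the separator of $\max(\varphi,\psi_v)$ if $\psi_v(w)=0$, and in that of $\min(\varphi,\psi_v)$ if $\psi_v(w)=2$. It follows that $\psi_v$ is constantly $0$ or constantly $2$ on $F'\setminus\{v\}$.

As $|F'|\ge3$, there are distinct $v,w\in F'$ with $\psi_v(w)=\psi_w(v)$. Then $\min(\psi_v,\psi_w)$ or $\max(\psi_v,\psi_w)$ shows that $v$ and $w$ conflict, a contradiction. This proves Step 2, and Menger's theorem completes the proof. $\square$

Following [12], a vertex $a\ne u$ is **$c$-good for $u$** if $a\to u$ or there are at least $c$ vertices $w$ with $a\to w\to u$. The last lemma is a variant of [12, Lemma 2.1].

**Lemma 2.3.** *Let $u$ be a vertex of a semicomplete digraph and let $c\ge1$. Among the vertices $a\neq u$ with $d^-(a)\le d^-(u)$, fewer than $2c$ are not $c$-good for $u$.*

**Proof.** Let $B$ be the set of these exceptional vertices. Then $B\cap N^-(u)=\emptyset$, so each $a\in B$ satisfies
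$$|N^-(a)\cap B|\le|N^-(a)\setminus N^-(u)|\le|N^-(u)\setminus N^-(a)|\le|N^+(a)\cap N^-(u)|<c.$$
Apply (F1) to the subdigraph induced by $B$. $\square$

## 3 Proof of Theorem 1.2

Theorem 1.2 follows at once from the next statement, which we use again in Section 5.

**Theorem 3.1.** *Let $D$ be semicomplete, and suppose that $D-X$ and $D-Y$ are $3k$-strong. Suppose that each vertex of $X$ has at least $2k$ out-neighbours in $H$, and each vertex of $Y$ has at least $2k$ in-neighbours in $H$. Then $D$ contains a linkage.*

**Sketch of proof.** Either some pair of terminals is joined by a short path, which we remove, or $H$ has a large one-way pair $(L,R)$. In the second case we aim for (F2). An extremal choice of $(L,R)$ shows that routes from $X$ to $R$ avoiding $L$ need few vertices. Lemma 2.1 then supplies the remaining paths to $R$ together with the paths from $L$ to $Y$.

**Proof of Theorem 3.1.** We use induction on $k$, the case $k=1$ being clear. Suppose that for some $i$ there is a path from $x_i$ to $y_i$ with at most two interior vertices, all in $H$. Deleting it leaves the hypotheses valid for the other $k-1$ pairs, and we are done.

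So assume that there is no such path. Then the out-neighbours of $x_1$ in $H$ and the in-neighbours of $y_1$ in $H$ form a one-way pair with both sides of size at least $2k$. Among all one-way pairs $(L,R)$ of $H$ with $|L|,|R|\ge k$, choose one maximizing $|L|+|R|$. This sum is at least $4k$. After reversing all arcs and interchanging $X$ and $Y$ if necessary, we have $|R|\ge2k$. Put $S=V(H)\setminus(L\cup R)$.

**Claim 3.1.** *Any set of at most $k+1$ vertices of $S$ can be matched into $R$ by arcs directed towards $R$.*

*Proof.* Otherwise Hall's theorem gives $B\subseteq S$ with $|N^+(B)\cap R|<|B|\le k+1$. Then $(L\cup B,\,R\setminus N^+(B))$ is a one-way pair with both sides of size at least $k$ and a larger sum. $\square$

Let $J$ be obtained from $D\langle X\cup S\cup R\rangle$ by deleting all arcs with head in $X$ or tail in $R$. Let $t\le k$ be the maximum number of disjoint paths from $X$ to $R$ in $J$. By Menger's theorem, some set $X_1\cup\Gamma$ of size $t$, with $X_1\subseteq X$ and $\Gamma\subseteq S\cup R$, meets every path from $X$ to $R$ in $J$. If $t=k$, we take $X_1=X$ and $\Gamma=\emptyset$.

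Put $X_0=X\setminus X_1$. Let $K$ be the set of vertices of $S\cup R$ reachable from $X_0$ in $J-(X_1\cup\Gamma)$. Then $K\subseteq S$, and
$$N_D^+(X_0\cup K)\cap V(H)\subseteq K\cup\Gamma\cup L.\tag{1}$$

In a family of $t$ disjoint paths from $X$ to $R$ in $J$, each path contains exactly one vertex of $X_1\cup\Gamma$, and its segment from that vertex onwards avoids $K$. So $J-K$ has $t$ disjoint paths from $X_1\cup\Gamma$ to $R$. Choose such a family $\mathcal P$ with the fewest vertices. Every vertex of $X_1\cup\Gamma$ starts one of its paths, and each path meets $R$ only in its last vertex. Put $W=V(\mathcal P)\setminus(X_1\cup\Gamma)$.

**Claim 3.2.** $|K|+|\Gamma|+|W|\le2t$.

*Proof.* As $\mathcal P$ has $t$ vertices in $R$, we must show that $B=K\cup(V(\mathcal P)\cap S)$ has at most $t$ vertices. If not, Claim 3.1 gives a matching $M$ of $t+1$ arcs from $B$ to $R$. Among the choices of $\mathcal P$ with the same vertices in $S$, take one that uses the most arcs of $M$.

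Some arc $vr\in M$ has $r\notin V(\mathcal P)$. Since $\Gamma\subseteq V(\mathcal P)$, (1) gives $v\notin K$. So $v$ lies on a path of $\mathcal P$. Replace the part of that path after $v$ by $r$. If $v$ was not the penultimate vertex, the family becomes smaller. If it was, the family keeps its vertices in $S$ and gains an arc of $M$. Either outcome is a contradiction. $\square$

If $t=k$, then $D-(X\cup W)$ is $k$-strong and has an $(L,Y)$-system. Together with $\mathcal P$, this gives a linkage by (F2).

Now let $t<k$. Choose $R_0\subseteq R\setminus V(\mathcal P)$ with $|R_0|=k-t$, and put
$$Z_0=\Gamma\cup R_0,\qquad Z=Z_0\cup Y.$$
Then $|Z_0|=|X_0|$ and $|Z|=2k-t+|\Gamma|\le2k$.

Let $G$ be obtained from $D-(X\cup W)$ by deleting all arcs from $K$ to $Y$. For $x\in X_0$, let $A_x$ be the set of out-neighbours of $x$ in $H$. By (1), $A_x\subseteq K\cup\Gamma\cup L\subseteq V(G)$.

**Claim 3.3.** *$G$ has an $(A_x,Z)$-system for every $x\in X_0$.*

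*Proof.* Otherwise a set $C$ with $|C|<|Z|\le 2k$ meets all paths from $A_x$ to $Z$ in $G$. Let $B$ be the set of vertices reachable from $A_x\setminus C$ in $G-C$. It is nonempty, because $|A_x|\ge2k$.

Suppose that $B\subseteq K$. By (1), every arc of $H$ with tail in $B$ belongs to $G$. So $H-C$ has no path from $B$ to the nonempty set $R\setminus C$. This is impossible, since $H$ is $2k$-strong.

Hence there is a vertex $v\in B\setminus K$. Take $z\in Z\setminus C$. The digraph $D-(X\cup C\cup K\cup W)$ contains $v$ and $z$. It is a subdigraph of $G-C$, so it has no path from $v$ to $z$. But Claim 3.2 gives
$$|C|+|K|+|W|<(2k-t+|\Gamma|)+(2t-|\Gamma|)=2k+t<3k,$$
while $D-X$ is $3k$-strong. $\square$

By Lemma 2.1, $G$ contains pairwise disjoint paths $P_x$ ($x\in X_0$) and $Q_1,\dots,Q_k$ with the following properties. Each $P_x$ starts in $A_x$, the last vertices of the $P_x$ form $Z_0$, and $Q_i$ goes from $K\cup\Gamma\cup L$ to $y_i$.

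Each $Q_i$ avoids $\Gamma$, because $\Gamma\subseteq Z_0$. If $Q_i$ starts in $K$, its first vertex outside $K$ lies in $L$, by (1) and the definition of $G$. So every $Q_i$ contains a path from $L$ to $y_i$.

For $x\in X_0$, put $x$ in front of $P_x$. If $P_x$ ends in $\Gamma$, continue along the path of $\mathcal P$ that starts there. For $x\in X_1$, take the path of $\mathcal P$ that starts at $x$. These $k$ paths go from $X$ to $R$. Since $G$ avoids $X\cup W$, they are disjoint from each other and from the $Q_i$. Now (F2) gives a linkage. $\square$

## 4 Proof of Theorem 1.3

**Sketch of proof.** We follow the scheme of [12]. Take a smallest system of paths to $Y$ from a set $U$ of vertices of large in-degree, and join $X$ to its initial vertices by short paths. Some vertices of $X$ must reserve an out-neighbour beforehand. In [12] each reservation costs one unit of connectivity. With Lemma 2.2, one unit pays for $\lceil k/s\rceil$ reservations.

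**Proof of Theorem 1.3.** Let $q=\lceil k/s\rceil$. Put $N=k$ if $s=k$, and otherwise put
$$N=17k+4(k+s)(q-1)\le 4k^2/s+21k.$$
In both cases $\delta^+(D)\ge19k+N$. The digraph $G=D-X$ is $(k+s)$-strong.

Let $U$ consist of $3k$ vertices of $H$ with the largest in-degrees in $H$. Call a vertex of $H-U$ *high* if it has at most $k$ in-neighbours in $U$. Let $X_1$ be the set of vertices of $X$ with at least $N$ high out-neighbours.

**Claim 4.1.** *The vertices $x\in X_1$ have distinct high out-neighbours $f(x)$ such that $G-F$ has a $(U,Y)$-system, where $F=\{f(x):x\in X_1\}$.*

*Proof.* If $s=k$, choose the $f(x)$ greedily. Then $G-F$ is $k$-strong, and we are done.

Let $s<k$. Fix a spanning tournament $T$ of $G$, and let $B=\{v:d_T^-(v)<8k\}$. By (F1), $|B|<16k$, while $|V(G)|>35k$. So $G$ has a $(V(G)\setminus B,Y)$-system $\mathcal M$. Shorten its paths so that only their first vertices lie outside $B$. Then $\mathcal M$ has fewer than $17k$ vertices, of which fewer than $16k$ are in $H$.

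Let $Z$ consist of $k+s$ vertices with the smallest in-degrees in $T$. The maximum number of disjoint paths from $U$ to $Z$ in $G$ is $k+s$.

Split $X_1$ into at most $s$ groups of size at most $q$, and treat the groups in turn. Each member of the current group has more than $4(k+s)(q-1)$ high out-neighbours that are neither on $\mathcal M$ nor already chosen. Apply Lemma 2.2 to these sets in the current digraph, with $m=k+s$, and delete the representatives. At the end we have a set $F$, disjoint from $\mathcal M$, such that $G-F$ has $k$ disjoint paths from $U$ to $Z$.

Suppose that a set $C$ with $|C|<k$ meets all paths from $U$ to $Y$ in $G-F$. Put $\Sigma=C\cup F$, so $|\Sigma|<2k$. Let $L$ be the set of vertices reachable from $U\setminus C$ in $G-\Sigma$, and let $R=V(G)\setminus(L\cup\Sigma)$. There is no arc from $L$ to $R$. Moreover, $L$ misses $Y$ but meets $Z$.

A vertex of $L\cap Z$ has in-degree at least $|R|$ in $T$. By the choice of $Z$, fewer than $2k$ vertices have in-degree less than $|R|$ in $T$. Every other vertex of $R$ has in-degree at least $|R|-|\Sigma|$ in $T\langle R\rangle$, and hence out-degree less than $2k$ there. By (F1) there are fewer than $4k$ such vertices. So $|R|<6k$.

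All in-neighbours of a vertex of $R$ lie in $R\cup\Sigma$, and therefore $R\subseteq B$. Some path of $\mathcal M$ avoids $C$, and hence $\Sigma$. It starts outside $B$, so it starts in $L$ and stays in $L$. But it ends in $Y$, a contradiction. $\square$

Choose a $(U,Y)$-system $\mathcal Q$ in $G-F$ with the fewest vertices. Let $u_i$ be the first vertex of its path to $y_i$. By minimality, $\mathcal Q$ meets $U$ only in $u_1,\dots,u_k$. So $U_0=U\setminus V(\mathcal Q)$ has $2k$ vertices.

Let $\Omega$ be the set of vertices of $H-(U\cup F\cup V(\mathcal Q))$ that have an in-neighbour in $U_0$. Minimality also gives the following, since otherwise a path could be shortened by restarting it in $U_0$.

- **(a)** A vertex of $\mathcal Q$ with an in-neighbour in $U_0$ is among the first two vertices of its path.
- **(b)** A vertex of $\mathcal Q$ with an in-neighbour in $\Omega$ is among the first three vertices of its path.

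Each high vertex has at least $2k$ out-neighbours in $U$, and hence at least $k$ in $U_0$. So for the vertices $x_i\in X_1$ we can choose distinct $z_i\in U_0$ with $f(x_i)\to z_i$. Then consider the other $x_i$ in turn. If $x_i$ has an unused out-neighbour in $U_0$, let $z_i$ be one. Otherwise put $z_i=x_i$.

**Claim 4.2.** *Each $z_i$ has at least $14k$ out-neighbours in $\Omega$.*

*Proof.* It suffices to show that $z_i$ has at most $5k+N$ out-neighbours outside $\Omega$.

If $z_i\in U_0$, then by (a) each such out-neighbour lies in $X\cup U\cup F$ or is a second vertex of a path of $\mathcal Q$. There are at most $6k\le5k+N$ of these.

If $z_i=x_i$, then it has at most $2k$ out-neighbours in $X\cup Y$, at most $2k$ in $U$, and fewer than $N$ that are high. Every other out-neighbour has more than $k$ in-neighbours in $U$, and so has one in $U_0$. By (a), it lies in $\Omega$ or is one of the $k$ second vertices of $\mathcal Q$. $\square$

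For $i=k,k-1,\dots,1$, choose distinct out-neighbours $a_i\in\Omega$ of $z_i$ such that $a_i$ is $(6k+i)$-good for $u_i$ in $H$. This is possible because, by Lemma 2.3 and the choice of $U$, fewer than $2(6k+i)+(k-i)\le14k$ candidates are excluded.

Next take $i=1,\dots,k$ in turn. If $a_i$ does not dominate $u_i$, choose $w_i\in V(H)$ with $a_i\to w_i\to u_i$, avoiding $\mathcal Q$, $F$, all the $z_j$ and $a_j$, and the earlier $w_j$. There are at least $6k+i$ candidates. By (b), at most $3k+k+k+k+(i-1)$ of them are excluded, so $w_i$ exists.

For each $i$, follow
$$x_i,\ f(x_i),\ z_i,\ a_i,\ w_i,\ u_i,$$
omitting undefined or repeated terms, and continue along $\mathcal Q$ to $y_i$. These paths form a linkage. $\square$

## 5 Proofs of Theorem 1.4 and Corollary 1.5

**Proof of Theorem 1.4.** If $D-X$ and $D-Y$ are both $3k$-strong, apply Theorem 3.1. Otherwise, by symmetry, there is a set $\Sigma$ with $|\Sigma|<3k$ such that the vertices of $D-(X\cup\Sigma)$ split into a one-way pair $(L',R')$.

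Put $L=L'\setminus Y$ and $R=R'\setminus Y$. Fewer than $5k$ vertices of $D$ lie outside $L\cup R$. The out-degree of a vertex of $L'$ and the in-degree of a vertex of $R'$ therefore give $|L|,|R|>2k$. Also, each $x\in X$ has more than $2k$ out-neighbours in $L\cup R$.

Take a maximal matching from $X$ to $R$. Let it have $t$ arcs, and let $W$ be the set of their heads. Then $G=D-(X\cup W)$ is $(2k-t)$-strong. If $t=k$, an $(L,Y)$-system in $G$ and (F2) finish the proof.

If $t<k$, choose $Z_0\subseteq R\setminus W$ of size $k-t$. For each unmatched $x$, the set $A_x=N^+(x)\cap L$ has at least $2k-t$ vertices, so $G$ has an $(A_x,Z_0\cup Y)$-system. Lemma 2.1 and the matching now provide the paths required by (F2). $\square$

**Proof of Corollary 1.5.** We use the reduction from [12, Section 4]. Let $D_0$ be obtained from $D=T[S_1,\dots,S_h]$ by deleting all arcs inside the parts. If fewer than $4k$ vertices are deleted, at least two parts survive, and their indices induce a strong subdigraph of $T$. Hence $D_0$ is $4k$-strong.

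Inside each part of $D_0$, add all possible arcs except those from a vertex outside $Y$ to a vertex of $Y$. The result is semicomplete, so it has a linkage by Theorem 1.2. Take one with the fewest vertices.

Suppose that one of its paths uses an added arc, and consider the maximal segment inside that part containing the arc. This segment is not the whole path, since no added arc enters $Y$ from outside. If a vertex follows the segment, then the first vertex of the segment dominates it. If a vertex precedes the segment, then it dominates the last vertex of the segment. In either case the path can be shortened, a contradiction. So the linkage lies in $D$.

A strong quasi-transitive digraph is a semicomplete composition in which each part is a single vertex or is not strong [2]. Extended semicomplete digraphs have this form by definition. If such a composition is $4k$-strong, then at least $4k$ vertices lie outside each part. $\square$

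## 6 Remarks

The first lower bound is the directed form of a standard example for graphs.

**Proposition 6.1.** *For $k\ge2$, there is a $(3k-3)$-strong semicomplete digraph that is not $k$-linked.*

**Proof.** Delete the arcs $x_1y_1,\dots,x_ky_k$ from the complete digraph on $3k-1$ vertices. Each $x_i$ still reaches $y_i$ by $3k-3$ paths of length two, so the digraph is $(3k-3)$-strong. A linkage would need $3k$ vertices. $\square$

The second uses the layer-counting idea of the tournaments that Zhou and Yan [15] constructed for $s=1$.

**Proposition 6.2.** *For $1\le s\le k-3$, there is a $(2k+s)$-strong semicomplete digraph with minimum out-degree at least $k^2/(4s)$ that is not $k$-linked.*

**Proof.** Put $p=\lceil k/2\rceil\ge2$ and $q=\lfloor k/2\rfloor$. If $s\ge q$, then $k^2/(4s)\le k$ and Proposition 6.1 applies. So let $s<q$, and put $t=\lceil q/s\rceil-1\ge1$.

Let $X_1=\{x_1,\dots,x_p\}$ and $Y_1=\{y_1,\dots,y_p\}$, and let $X_2=X\setminus X_1$ and $Y_2=Y\setminus Y_1$. Take further disjoint sets $V_0,\dots,V_t$ with $|V_0|=k^2$ and $|V_1|=\dots=|V_t|=p+s$. Put $V_{-1}=X_1$ and $V_{t+1}=Y_1$. From the complete digraph on all these vertices, delete

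- the arcs $x_iy_i$ for $i\in[k]$;
- all arcs from $X_2$ to $V_0$;
- all arcs from $V_i$ to $V_j$ with $j\ge i+2$ and $(i,j)\ne(-1,t+1)$.

The result $D$ is semicomplete. Vertices outside $X_2$ have at least $k^2-1$ out-neighbours in $V_0$. Those in $X_2$ have out-degree
$$2k-2+t(p+s)\ge 2k-2-p+pq/s\ge k^2/(4s).$$

To check the connectivity, let $(L,R)$ be any one-way pair. If both sides contain terminals, then each contains exactly one. Otherwise the terminals in $L\cup R$ all lie in one of $X_1$, $X_2$, $Y_1$. So $L\cup R$ contains at most $p$ terminals.

If $L$ meets $X_2$, then $R\subseteq V_0\cup Y_2$ and $L\subseteq X_2$, so $L\cup R$ misses $V_1$. Otherwise $L\cup R$ misses $V_{i+1}$, where $i\le t-1$ is the largest index with $L\cap V_i\ne\emptyset$. Thus at least $(2k-p)+(p+s)$ vertices lie outside $L\cup R$, and $D$ is $(2k+s)$-strong.

In a linkage, each of the $p$ paths from $X_1$ meets all of $V_1,\dots,V_t$, and each of the other $q$ paths has its second vertex in one of these sets. This requires $pt+q\le t(p+s)$, contrary to $ts<q$. $\square$

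Let $f(k)$ be the least integer such that every $f(k)$-strong semicomplete digraph is $k$-linked. We have shown that
$$3k-2\le f(k)\le4k,$$
and Bang-Jensen [1] proved that $f(2)=5$. We have not closed this gap. In particular, we do not know whether the degree condition in Theorem 1.1 can be dropped with no increase in connectivity.

**Problem 6.3.** Is every $3k$-strong semicomplete digraph $k$-linked?

By Theorems 1.2–1.4, a counterexample would have connectivity less than $4k$, minimum out-degree less than $20k$, and minimum semi-degree less than $7k$.
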